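\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\AF}{\mathcal A_F}
\newcommand{\e}{\varepsilon}
\newcommand{\dV}{\,\mathrm dV_g}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of Anisotropic Multiplicity One]{A Short Proof of
Multiplicity One for Strictly Stable Anisotropic Allen-Cahn Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Lan that a strictly
\(F\)-stable limit interface of the anisotropic Allen-Cahn equation has
multiplicity one. An explicit correction of the usual barrier lets us slide
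it to within \(o(\e)\) of the interface. This bounds \(|u|\) from below by the
modulus of a single transition layer. The energy of a solution is, up to a
negligible error, the integral of \((1-u^4)/(4\e)\), so the theorem follows.
The proof needs no blow-up, no gradient estimate and no classification of
entire solutions.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

As \(\e\to0\), the energy of solutions of the anisotropic Allen-Cahn equation
may concentrate on a hypersurface, and several transition layers may collapse
onto the same limit. Chen and Lan~\cite{ChenLan} showed that such a collapse
is impossible when the limit is strictly stable. The purpose of this paper is
to derive their theorem directly from the maximum principle.

Throughout, \((M^n,g)\) is a closed Riemannian manifold, \(n\ge2\), and \(F\)
is a smooth, positive, even function on the unit tangent bundle, extended to
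\(TM\) by one-homogeneity. Put \(\Phi=\frac12F^2\) and \(A=D_\xi\Phi\), with
\(A(x,0)=0\). Then
\begin{equation}\label{eq:hom}
 A(x,\xi)\cdot\xi=F(x,\xi)^2,\qquad A(x,t\xi)=tA(x,\xi)\quad(t\in\R).
\end{equation}
The integrand is required to be elliptic: for some \(0<\lambda\le\Lambda\),
\begin{equation}\label{eq:ell}
 \lambda I\le D^2_{\xi\xi}\Phi(x,\xi)\le\Lambda I\qquad(\xi\ne0).
\end{equation}
With \(W(z)=\frac14(1-z^2)^2\) and \(\Delta_Fu=\dv_gA(x,\nabla u)\), the
anisotropic Allen-Cahn equation and its energy density are
\begin{gather}
 L_\e u:=\e^2\Delta_Fu-W'(u)=0,\label{eq:AC}\\
 e_\e(u)=\frac\e2F(x,\nabla u)^2+\frac{W(u)}\e.\notag
\end{gather}
The corresponding surface energy is \(\sigma_W\AF\), where
\[
 \AF(\Sigma)=\int_\Sigma F(x,\nu_\Sigma)\,\mathrm d\mathcal H_g^{n-1},
 \qquad
 \sigma_W=\int_{-1}^1\sqrt{2W(z)}\,\mathrm dz=\frac{2\sqrt2}3 ;
\]
see Bouchitt\'e~\cite{Bouchitte}. Hypersurfaces that are critical for \(\AF\)
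are said to be \(F\)-minimal.

For \(F=|\xi|_g\), limits of solutions with bounded energy have integer
multiplicity by a theorem of Hutchinson and Tonegawa~\cite{HT}. De Rosa and
Pigati~\cite{DRP} obtained an anisotropic counterpart under a bound on the
Morse index. Higher multiplicity does occur, as the isotropic examples of del
Pino, Kowalczyk, Wei and Yang~\cite{DKWY} show. Chodosh and
Mantoulidis~\cite{CM} excluded it for generic metrics in dimension three, when
energy and index are bounded. Guaraco, Marques and Neves~\cite{GMN} excluded it
in every dimension for two-sided strictly stable limits, with no assumption on
the index. The theorem of Chen and Lan is the anisotropic version of this last
result.

Let \(\Gamma\) be a closed \(F\)-minimal hypersurface with unit normal
\(\nu\). For \(\varphi\in C^\infty(\Gamma)\) write
\[
 \Gamma_s^\varphi=\{\exp_y(s\varphi(y)\nu(y)):y\in\Gamma\},\qquad
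 Q_F(\varphi)=\frac{\mathrm d^2}{\mathrm ds^2}\Big|_{s=0}\AF(\Gamma_s^\varphi).
\]
\emph{Strict \(F\)-stability} means that \(Q_F\) is positive on all
\(\varphi\not\equiv0\). We denote by \(N_\rho(\Gamma)\) the open
\(\rho\)-neighborhood of \(\Gamma\).

\begin{theorem}[{\cite[Theorem 1.1]{ChenLan}}]\label{thm:main}
Let \(\Gamma\) be a smooth, closed, connected, embedded, two-sided
hypersurface which is \(F\)-minimal and strictly \(F\)-stable, and let
\(\Omega\subset M\) be an open set containing \(\overline{N_{2\rho}(\Gamma)}\)
for some \(\rho>0\). Consider weak solutions \(u_j\) of \(L_{\e_j}u_j=0\) in
\(\Omega\), with \(|u_j|\le1\) and \(\e_j\to0\), such that
\begin{equation}\label{eq:Haus}
 \{u_j=0\}\cap N_{2\rho}(\Gamma)\longrightarrow\Gamma
\end{equation}
in the Hausdorff distance and, for a positive integer \(m\),
\begin{equation}\label{eq:meas}
 e_{\e_j}(u_j)\dV\rightharpoonup
 m\,\sigma_WF(x,\nu)\,\mathcal H_g^{n-1}\llcorner\Gamma
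\end{equation}
as Radon measures in \(N_{2\rho}(\Gamma)\). Then \(m=1\).
\end{theorem}

The proofs in \cite{GMN} and \cite{ChenLan} share one plan. Sliding barriers
confine the nodal set to a tube of width \(O(\e)\). The solutions are then
rescaled, their entire limits are shown to be one-dimensional, and the energy
is estimated from the convergence of the rescaled gradients and from decay
away from the tube. The classification is quoted from work of Farina in
\cite{GMN}, and is proved for the anisotropic equation in
\cite[Section~4]{ChenLan}.

We keep the first step and sharpen it so that the others become unnecessary.
Let \(U(t)=\tanh(t/\sqrt2)\), and let \(d\) be the anisotropic signed distance
to \(\Gamma\). We show that for every \(\delta>0\) and all large \(j\),
\begin{equation}\label{eq:intro}
 |u_j|\ge U\Big(\frac{|d|}{\e_j}-\delta\Big)-\e_j^2
\end{equation}
in a fixed neighborhood of \(\Gamma\). In particular the nodal sets lie within
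\(o(\e_j)\) of \(\Gamma\). The barrier of \cite{ChenLan} has to stop at
distance \(K\e\), for a large \(K\), because of an error term proportional to
\(\e^2tU'(t)\), where \(t\) is the rescaled distance. This term is odd in
\(t\), so it is orthogonal to \(U'\) and can be removed by one integration.
Once \eqref{eq:intro} is known, we test the equation with a cutoff of \(u_j\).
This replaces the energy density by \((1-u_j^4)/(4\e_j)\), and
\eqref{eq:intro} bounds the integral of the latter by the energy of one layer.

Several ingredients come from earlier work. Lemma~\ref{lem:sweep} is Serrin's
sweeping principle. Sliding along a mean convex foliation, and multiplying a
positive subsolution by a constant \(\theta\le1\), both appear in \cite{GMN}
and \cite{ChenLan}. The distance functions \(d_s\) and the downward shift
\(\kappa\e s\) of the barrier are those of \cite[Section~3]{ChenLan}. Barriers
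with a higher-order correction of the profile are a classical tool for
interface motion; see Bellettini and Paolini~\cite{BP95} and, in the
anisotropic case, Bellettini, Colli Franzone and Paolini~\cite{BCP}. The energy
identity is the usual Nehari identity. Our contribution is to combine the last
two so as to bypass the blow-up. No result of these papers is assumed. Apart
from standard facts on the Jacobi operator, we use only the method of
characteristics and two textbook theorems on linear elliptic equations.

Section~\ref{sec:prelim} contains the sweeping principle and a formula for
\(L_\e\). The barriers are built in Section~\ref{sec:barriers}, and
\eqref{eq:intro} is proved in Section~\ref{sec:lower}.
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Let \(B\) be a measurable symmetric tensor with \(\lambda I\le B\le\Lambda I\),
and let \(z\in H^1_{\rm loc}\). The two linear theorems that we need are the
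following \cite[Theorems 8.22 and 8.19]{GT}.
\begin{enumerate}
\item[(a)] If \(\dv_g(B\nabla z)\in L^\infty\) weakly, then \(z\) has a
continuous representative.
\item[(b)] If \(z\ge0\) is continuous, \(\dv_g(B\nabla z)\le0\) weakly in a
ball, and \(z\) vanishes at the center, then \(z\equiv0\) in the ball.
\end{enumerate}
Integrating \eqref{eq:ell} along the segment from \(q\) to \(p\) gives
\begin{equation}\label{eq:B}
 A(x,p)-A(x,q)=B(x,p,q)(p-q),\qquad \lambda I\le B\le\Lambda I,
\end{equation}
with \(B\) symmetric and measurable. Taking \(q=0\) and using (a), we see that
bounded weak solutions of \eqref{eq:AC} are continuous.

A function \(v\) will be called a \emph{strict subsolution} in an open set if
\(v\) and \(A(x,\nabla v)\) are of class \(C^1\) and \(L_\e v>0\) there.

\begin{lemma}[Sweeping]\label{lem:sweep}
Let \(u\) be a bounded weak solution of \eqref{eq:AC} in \(\Omega\), let
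\(D\subset\subset\Omega\) be open, and let \(I\) be an interval. Let \(v_s\),
\(s\in I\), be strict subsolutions in \(D\) such that \(v_s(x)\) is continuous
on \(\overline D\times I\). Suppose that \(v_s<u\) on \(\partial D\) for every
\(s\), and that \(v_s<u\) on \(\overline D\) for one \(s\). Then \(v_s<u\) on
\(\overline D\) for every \(s\).
\end{lemma}

\begin{proof}
The set of \(s\) for which \(v_s<u\) on \(\overline D\) is nonempty and open in
\(I\). Let \(s\) be in its closure, so that \(z=u-v_s\ge0\), and suppose that
\(z(x_0)=0\). Then \(x_0\in D\), and by \eqref{eq:B}
\[
 \e^2\dv_g(B\nabla z)=W'(u)-W'(v_s)-L_\e v_s
\]
weakly in \(D\). The right side is continuous and is negative at \(x_0\), hence
in a ball around \(x_0\). By (b), \(z\equiv0\) in this ball, so the left side
vanishes there, a contradiction. The set is therefore also closed in \(I\).
\end{proof}

The profile \(U(t)=\tanh(t/\sqrt2)\) satisfies
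\begin{equation}\label{eq:U}
 U'=\frac{1-U^2}{\sqrt2},\qquad U''=W'(U)=-\sqrt2\,UU'.
\end{equation}
Both of our barriers are built from the next formula.

\begin{lemma}\label{lem:formula}
Let \(\psi\) and \(A(x,\nabla\psi)\) be \(C^1\), and put \(w=U(\psi/\e)\). Then
\(A(x,\nabla w)\) is \(C^1\) and
\begin{equation}\label{eq:formula}
 L_\e w=U'(\psi/\e)
 \Big[\e\Delta_F\psi+\sqrt2\,w\big(1-F(x,\nabla\psi)^2\big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:hom}, \(A(x,\nabla w)=\e^{-1}U'A(x,\nabla\psi)\) and
\(\e^2\Delta_Fw=U''F(x,\nabla\psi)^2+\e U'\Delta_F\psi\). Now use
\eqref{eq:U}.
\end{proof}

\section{Strict stability and corrected barriers}\label{sec:barriers}

From now on we assume the hypotheses of Theorem~\ref{thm:main}. The anisotropic
mean curvature \(H_F(\Sigma)\) of an oriented hypersurface is defined by
requiring the first variation of \(\AF\), for normal velocity \(\varphi\), to
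be \(\int_\Sigma H_F\varphi\). Strict stability enters only through the
following lemma.

\begin{lemma}\label{lem:distance}
There are constants \(r,s_0,c,C_0>0\), a compact neighborhood
\(\mathcal N\subset N_{2\rho}(\Gamma)\) of \(\Gamma\), a smooth function \(a\)
on \(\mathcal N\), and a smooth function \(d_s(x)\) on
\(\mathcal N\times[-s_0,s_0]\) with the following properties, where \(d=d_0\).
\begin{enumerate}
\item[(i)] \(\Gamma=\{d=0\}\), and \(\mathcal N\) is diffeomorphic to
\(\Gamma\times[-2r,2r]\) with \(d\) as the second coordinate.
\item[(ii)] For \(0\le s\le s_0\), in all of \(\mathcal N\),
\begin{equation}\label{eq:ds}
 F(x,\nabla d_s)=1,\qquad cs\le d-d_s\le C_0s,\qquad
 \Delta_Fd_s\ge a\,d_s+cs.
\end{equation}
\end{enumerate}
The same holds for the family \(-d_{-s}\), with \(-d\) in place of \(d\).
\end{lemma}

\begin{proof}
Let \(J\varphi=\partial_s|_{s=0}H_F(\Gamma^\varphi_s)\) be the Jacobi operator.
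Since \(H_F(\Gamma)=0\), it is self-adjoint and
\(Q_F(\varphi)=\int_\Gamma\varphi J\varphi\). Its principal part is
\(-\dv_\Gamma(D^2_{\xi\xi}F(x,\nu)\nabla\varphi)\), which is elliptic by
\eqref{eq:ell}. Its first eigenfunction \(\phi\) is therefore smooth and can be
taken positive, and strict stability gives \(J\phi>0\). Put
\(\Gamma_s=\Gamma_s^\phi\), with unit normal \(\nu_s\) extending \(\nu_0=\nu\).

Consider the Cauchy problem
\[
 F(x,\nabla d_s)=1,\qquad
 d_s=0\ \text{ and }\ \nabla d_s=\frac{\nu_s}{F(x,\nu_s)}\ \text{ on }\Gamma_s,
\]
as a single first-order equation in the variables \((x,s)\). It is
noncharacteristic, because \(D_\xi F(x,\nu_s)\cdot\nu_s=F(x,\nu_s)>0\). The
method of characteristics \cite[Section~3.2]{Evans} gives a unique smooth
solution near each point of \(\Gamma\times\{0\}\), and hence one in a
neighborhood of \(\Gamma\times\{0\}\). Since \(\partial_\nu d>0\) on
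\(\Gamma\), (i) holds for every small \(r\). Differentiating
\(d_s(\exp_y(s\phi\nu))=0\) at \(s=0\), we find
\begin{equation}\label{eq:speed}
 \partial_sd_s|_{s=0}=-\phi/F(x,\nu)<0\qquad\text{on }\Gamma.
\end{equation}

Next we recall why \(\Delta_Fd_s=H_F(\Gamma_s)\) on \(\Gamma_s\)
(cf.~\cite{BP96}). Let \(X=A(x,\nabla d_s)=D_\xi F(x,\nabla d_s)\). As
\(F(x,\cdot)\) is convex and one-homogeneous, \(X\cdot\xi\le F(x,\xi)\) for all
\(\xi\), with equality for \(\xi=\nu_s\) on \(\Gamma_s\). Thus
\(\AF(\Sigma)-\int_\Sigma X\cdot\nu_\Sigma\) has a minimum at
\(\Sigma=\Gamma_s\). By the divergence theorem its first variation there is
\(\int_{\Gamma_s}(H_F-\dv_gX)\varphi\), and the identity follows.

In particular \(\Delta_Fd=0\) on \(\Gamma\), so \(\Delta_Fd=a\,d\) for a smooth
function \(a\). The function \(\Delta_Fd_s-a\,d_s\) then vanishes for \(s=0\),
and so
\[
 \Delta_Fd_s=a\,d_s+s\,G(x,s)
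\]
with \(G\) smooth. Evaluating on \(\Gamma_s\), dividing by \(s\) and letting
\(s\to0\), we get \(G(\cdot,0)=J\phi>0\) on \(\Gamma\). In view of this and
\eqref{eq:speed}, we may choose \(r\) and \(s_0\) so small that \(G\ge c\) and
\(c\le-\partial_sd_s\le C_0\) on \(\mathcal N\times[-s_0,s_0]\), for some
\(c,C_0>0\). This gives \eqref{eq:ds} for \(d_s\). Since \(F\) is even and
\(A\) is odd, it also gives \eqref{eq:ds} for \(-d_{-s}\).
\end{proof}

We fix \(\kappa=c/(3\sqrt2)\). The point of the next lemma is that \(\delta\)
can be as small as we wish.

\begin{lemma}\label{lem:barrier}
For every \(\delta>0\) there is a bounded smooth function \(h\) on \(\R\) such
that, for all sufficiently small \(\e\) and all \(s\in[\delta\e,s_0]\),
\begin{equation}\label{eq:barrier}
 v_s=U(\psi_s/\e)-\kappa\e s,\qquad \psi_s=d_s+\e^3a\,h(d_s/\e),
\end{equation}
is a strict subsolution in the interior of \(\mathcal N\).
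\end{lemma}

\begin{proof}
Since \(tU'(t)\to0\) as \(|t|\to\infty\), multiplying \(t\) by a wide even
cutoff produces an odd function \(f\in C_c^\infty(\R)\) with
\begin{equation}\label{eq:f}
 2\|a\|_\infty\,|t-f(t)|\,U'(t)\le\kappa\delta\qquad\text{for all }t\in\R.
\end{equation}
Define \(h\) by \(h(0)=0\) and
\[
 h'(t)=-\frac1{U'(t)^2}\int_{-\infty}^tf(\tau)U'(\tau)^2\,\mathrm d\tau .
\]
The integrand is odd and compactly supported, so \(h'\) is compactly supported.
Hence \(h\) and all its derivatives are bounded. By \eqref{eq:U},
\begin{equation}\label{eq:h}
 h''-2\sqrt2\,Uh'=-f.
\end{equation}

Write \(t=d_s/\e\), \(w=U(\psi_s/\e)\) and \(\beta=\kappa\e s\). Below, the
constants \(C\) and those implicit in \(O(\cdot)\) may depend on \(\delta\),
but not on \(x\), \(s\) or \(\e\). We have
\[
 \nabla\psi_s=\big(1+\e^2a\,h'(t)\big)\nabla d_s+\e^3h(t)\nabla a .
\]
For small \(\e\), the first vector field on the right is bounded away from zero
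and is bounded in \(C^1\). The second is \(O(\e^3)\), and its derivative is
\(O(\e^2)\). As \(F\) and \(A\) are smooth off the zero section, discarding the
second field changes \(F^2\) by \(O(\e^3)\) and \(\dv_gA\) by \(O(\e^2)\). Using
\eqref{eq:hom} and \(F(x,\nabla d_s)=1\) for the first field, we obtain
\begin{align*}
 F(x,\nabla\psi_s)^2&=1+2\e^2a\,h'(t)+O(\e^3),\\
 \Delta_F\psi_s&=\Delta_Fd_s+\e a\,h''(t)+O(\e^2).
\end{align*}
Moreover \(w=U(t)+O(\e^2)\). By \eqref{eq:h} and \eqref{eq:ds}, the bracket in
\eqref{eq:formula} is therefore
\begin{equation}\label{eq:bracket}
 \e\Delta_Fd_s-\e^2a\,f(t)+O(\e^3)
 \ \ge\ c\,\e s+\e^2a\,\big(t-f(t)\big)-C\e^3 .
\end{equation}
The factor in front of the bracket is \(U'(\psi_s/\e)=(1-w^2)/\sqrt2\). It is
at most \(2U'(t)\) for small \(\e\), because \(|(\log U')'|\le\sqrt2\) and
\(\psi_s/\e=t+O(\e^2)\). So \eqref{eq:f} and the choice of \(\kappa\) yield
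\[
 L_\e w\ge3(1-w^2)\beta-\kappa\delta\e^2-C\e^3 .
\]
On the other hand,
\[
 L_\e v_s-L_\e w=W'(w)-W'(w-\beta)=(3w^2-1)\beta-3w\beta^2+\beta^3 .
\]
When we add these two relations, the terms \(3w^2\beta\) cancel. Since
\(\kappa\delta\e^2\le\beta\le\kappa s_0\e\), we arrive at
\[
 L_\e v_s\ge2\beta-3\beta^2-\kappa\delta\e^2-C\e^3
 \ge\beta(1-3\beta)-C\e^3>0
\]
for all small \(\e\).
\end{proof}

\section{A lower bound by a single layer}\label{sec:lower}

In the proofs that follow we write \(u\) and \(\e\) for \(u_j\) and \(\e_j\).
Note that \(-u\) also solves \eqref{eq:AC}. To start the sliding, we need to
know that \(|u|\) is close to \(1\) away from \(\Gamma\).

\begin{lemma}\label{lem:far}
Let \(0<\tau<r\). For each sufficiently large \(j\), one of the two functions
\(\pm u_j\) exceeds \(1-\e_j^3\) on all of \(\{\tau\le d\le r\}\).
\end{lemma}

\begin{proof}
Let \(D=\{\tau/2<d<2r\}\). The set \(\overline D\) is connected, and by
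\eqref{eq:Haus} it contains no zero of \(u\) when \(j\) is large. So we may
suppose that \(u>0\) on \(\overline D\). Let
\[
 \eta(\ell)=\alpha(\ell-\tau/2)^2(2r-\ell)^2,\qquad w=U\big(\eta(d)/\e\big),
\]
where \(\alpha>0\) is chosen so that \(|\eta'|\le\frac12\) on \([\tau/2,2r]\).
By \eqref{eq:hom}, the field \(A(x,\nabla(\eta(d)))=\eta'(d)A(x,\nabla d)\) is
smooth, and the bracket in \eqref{eq:formula} equals
\[
 \e\big(\eta''+\eta'\Delta_Fd\big)+\sqrt2\,w\,(1-\eta'^2).
\]
The second term is nonnegative. The first is positive in a collar of
\(\partial D\) independent of \(\e\), since \(\eta'=0<\eta''\) on
\(\partial D\). In the rest of \(D\), the first term is \(O(\e)\) while
\(w\to1\) uniformly. Hence \(L_\e w>0\) in \(D\) for small \(\e\), and then
\[
 L_\e(\theta w)=\theta L_\e w+\theta(1-\theta^2)w^3>0
 \qquad\text{for }0<\theta\le1 .
\]
The functions \(\theta w\) vanish on \(\partial D\), and lie below \(u\) when
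\(\theta\) is small. Lemma~\ref{lem:sweep} gives \(u>w\) in \(D\). On
\(\{\tau\le d\le r\}\), the function \(\eta(d)\) has a positive minimum, so
\(1-w\) is exponentially small as \(\e\to0\).
\end{proof}

\begin{proposition}\label{prop:lower}
Let \(T=\{|d|<r\}\). For every \(\delta>0\), the bound \eqref{eq:intro} holds
in \(T\) for all sufficiently large \(j\).
\end{proposition}

\begin{proof}
Put \(\tau=\frac12\min\{r,cs_0\}\). After a change of sign,
Lemma~\ref{lem:far} gives \(u>1-\e^3\) on \(\{\tau\le d\le r\}\). Let \(v_s\),
\(\delta\e\le s\le s_0\), be the barriers \eqref{eq:barrier}. For large \(j\)
and all such \(s\),
\begin{align*}
 v_s&<1-\kappa\delta\e^2<1-\e^3<u
   &&\text{on }\{\tau\le d\le r\},\\
 v_s&\le U(1-\tau/\e)-\kappa\delta\e^2<-1\le u
   &&\text{on }\{d_s\le-\tau\}.
\end{align*}
These two sets cover \(\partial T\) for every \(s\), because \(d_s\le d\). For
\(s=s_0\) they cover all of \(\overline T\), because \(d_{s_0}\le d-2\tau\).
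By Lemma~\ref{lem:sweep}, \(u>v_{\delta\e}\) in \(T\). By \eqref{eq:ds},
\[
 \psi_{\delta\e}\ge d-C_0\delta\e-\e^3\|a\|_\infty\|h\|_\infty
 \ge d-(C_0+1)\delta\e
\]
for large \(j\). Therefore
\[
 |u|\ge U\Big(\frac d\e-(C_0+1)\delta\Big)-\kappa\delta\e^2\qquad\text{in }T.
\]
The same argument, applied to the family \(-d_{-s}\), gives this inequality
with \(-d\) in place of \(d\). As \(C_0\) and \(\kappa\) do not depend on
\(\delta\), and \(\delta\) is arbitrary, \eqref{eq:intro} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix \(\zeta\in C_c^\infty(T)\) with \(0\le\zeta\le1\) and \(\zeta=1\) on
\(\Gamma\). Testing \eqref{eq:AC} with \(\zeta u\), and using \eqref{eq:hom}
together with \(W(u)-\frac12uW'(u)=\frac14(1-u^4)\), we get
\begin{equation}\label{eq:Nehari}
 \int_T\zeta\,e_\e(u)\dV
 =\frac1{4\e}\int_T\zeta\,(1-u^4)\dV
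 -\frac\e2\int_Tu\,A(x,\nabla u)\cdot\nabla\zeta\dV .
\end{equation}
By \eqref{eq:meas}, the left side tends to \(m\sigma_W\AF(\Gamma)\), and the
energy on the support of \(\zeta\) stays bounded. Since \(|A|\le CF\), the
Cauchy--Schwarz inequality shows that the last term is \(O(\sqrt\e)\).

Fix \(\delta>0\), and put \(P(t)=1-\max\{U(|t|-\delta),0\}^4\). The function
\(z^4\) is increasing and \(4\)-Lipschitz on \([0,1]\), so
Proposition~\ref{prop:lower} gives \(1-u^4\le P(d/\e)+4\e^2\) in \(T\) for
large \(j\). Also, \(F(x,\nabla d)=1\) means that \(1/|\nabla d|\) is the value
of \(F\) on the unit normal to the level sets of \(d\). By the coarea formula,
\[
 \frac1{4\e}\int_T(1-u^4)\dV
 \le\frac14\int_{-r/\e}^{r/\e}P(t)\,\AF(\{d=\e t\})\,\mathrm dt+O(\e).
\]
The function \(\ell\mapsto\AF(\{d=\ell\})\) is continuous on \([-r,r]\), and
the substitution \(z=U(t)\) gives
\[
 \int_\R P\,\mathrm dt=2\delta+\int_\R(1-U^4)\,\mathrm dt
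 =2\delta+\sqrt2\int_{-1}^1(1+z^2)\,\mathrm dz=2\delta+4\sigma_W .
\]
Letting \(j\to\infty\) in \eqref{eq:Nehari}, we obtain by dominated convergence
\[
 m\,\sigma_W\AF(\Gamma)\le\Big(\sigma_W+\frac\delta2\Big)\AF(\Gamma).
\]
Since \(\delta\) is arbitrary, \(m\le1\). Thus \(m=1\).
\end{proof}

\begin{remark}
The proof also works when \(F\) is only of class \(C^4\) off the zero section,
with strict stability understood as positivity of the first eigenvalue of
\(J\). Two adjustments are needed. In Lemma~\ref{lem:distance}, replace the
eigenfunction by a smooth function close to it in \(C^2\), since only
\(\phi>0\) and \(J\phi>0\) are used. Then \(d_s(x)\) is \(C^3\), and \(a\) and
\(G\) are continuous. In \eqref{eq:barrier}, replace \(a\) by a smooth function
\(b\), chosen after \(f\) and uniformly close to \(a\). This adds
\(\e^2(a-b)f(t)\) to the right side of \eqref{eq:bracket}, which is harmless
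once \(\|a-b\|_\infty\|f\|_\infty\le\kappa\delta/2\).
\end{remark}

\end{document}
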